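\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\asdim}{asdim}

\begin{document}
\title[Sublinear Equivalence and Finite Presentability]{Sublinear Bilipschitz Equivalence and Finite Presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group and an infinitely presented group which are sublinearly bilipschitz equivalent, with logarithmic error. This answers a question of Cornulier. The equivalence is built generation by generation on a tree of pieces. The higher finiteness properties, the cohomological dimension and the asymptotic dimension also fail to be invariant. In our examples we determine the exact order of the error at which finite presentability is lost.
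\end{abstract}
\maketitle

\section{Introduction}

Finite presentability is a quasi-isometry invariant of finitely generated groups, and so are the finiteness properties $\mathrm{F}_n$ and $\mathrm{FP}_n$ \cite{Alonso}. Cornulier \cite{Cor11,Cor19} introduced a weaker equivalence, in which the additive error of a quasi-isometry may grow sublinearly with the distance from the origin.

Every finitely generated group below carries a word metric $d$, and $|x|=d(1,x)$. By a \emph{gauge} we mean a non-decreasing function $v\colon[0,\infty)\to[1,\infty)$ with $v(r)=o(r)$ and $v(2r)=O(v(r))$.

\begin{definition}\label{D:SBE}
Let $v$ be a gauge. Two finitely generated groups $G$ and $G'$ are $O(v)$-\textbf{SBE} if there are maps $\phi\colon G'\to G$, $\psi\colon G\to G'$ and a constant $C\geq1$ such that for all $x,y\in G'$,
\begin{equation}\label{E:SBE}
d(\phi x,\phi y)\leq Cd(x,y)+Cv(|x|+|y|),\qquad d(\psi\phi x,x)\leq Cv(|x|),
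\end{equation}
and the same inequalities hold on $G$ with $\phi$ and $\psi$ exchanged. The groups are $o(v)$-\textbf{SBE} if they are $O(v')$-SBE for a gauge $v'=o(v)$. They are \textbf{sublinearly bilipschitz equivalent}, or \textbf{SBE}, if they are $O(v)$-SBE for some gauge $v$.
\end{definition}

\begin{remark}
The gauge $v\equiv1$ gives quasi-isometry. For any gauge, $\phi$ induces bilipschitz homeomorphisms between the asymptotic cones \cite{Cor11}.
\end{remark}

This notion has a counterpart at small scales. A bijection $f$ between compact metric spaces is \emph{quasi-Lipschitz} if $\log d(fx,fy)/\log d(x,y)\to1$ uniformly as $d(x,y)\to0$; see Xi \cite{Xi}. On the boundary of a rooted tree, $-\log d(x,y)$ is the depth at which two rays separate, so this depth is preserved up to a sublinear error. L\"u, Lou, Wen and Xi \cite{LLWX} proved that two uniformly disconnected homogeneous sets are quasi-Lipschitz equivalent exactly when the logarithms of their covering numbers are asymptotic. In particular, the arithmetic obstructions to bilipschitz equivalence in \cite{FM} disappear. We will show that sublinear errors also remove a basic quasi-isometry invariant of groups.

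For a group with a given finite presentation, let the \emph{filling radius} $D(n)$ be the least $R$ with the following property: in the Cayley $2$-complex, every edge loop at $1$ of length at most $n$ can be contracted using only cells whose vertices lie in the ball $B(1,R)$. The group is \emph{LID} if $D(n)=O(n)$. Cornulier proved that a group which is SBE to an LID group is again LID, hence finitely presented \cite[Theorem 1.18]{Cor19}. This leaves the following questions, the first of which is \cite[Question 1.20(1)]{Cor19}.

\begin{itemize}
\item Can a \textbf{finitely presented} group be SBE to a finitely generated group which is not finitely presented?
\item What happens to the \textbf{higher finiteness properties} and to the \textbf{dimensions}?
\item How small can the \textbf{error} be, and can the linear bound on the filling radius be relaxed?
\end{itemize}

\subsection{Finite presentability}

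\

The answer to the first question is yes.

\begin{theorem}\label{T:main}
Consider the following two groups, both generated by $a,s,u,z,b$:
\begin{align*}
G_1&=\bigl\langle\, bub^{-1}=u^2,\ \ [z,u]=[z,s]=1,\ \ zaz^{-1}=uau^{-1},\ \ [a,s]=1\,\bigr\rangle,\\
G_0&=\bigl\langle\, bub^{-1}=u^2,\ \ [z,u]=[z,s]=1,\ \ zaz^{-1}=a,\ \ [u^jau^{-j},s]=1\ \ (j\in\Z)\,\bigr\rangle.
\end{align*}
They are $O(\log r)$-SBE, and $G_0$ is not finitely presented.
\end{theorem}

\begin{remark}
In $G_1$ the relation $[u^jau^{-j},s]=1$ follows from $[a,s]=1$ by conjugation with $z^j$. It gives a loop of length $O(\log|j|)$, and this derivation contracts the loop at distance about $|j|$ from the origin. At that distance the permitted error is as large as the loop itself.
\end{remark}

\subsection{Equivalence theorem}\label{S:data}

\

Theorem \ref{T:main} comes from a general construction. Fix the following data:
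\begin{itemize}
\item a group $H$ with a finite generating set $S_H$, a homomorphism $\chi\colon H\to\Z$ with $\chi(S_H)\subset\{0,1\}$, and an element $u\in S_H$ with $\chi(u)=1$;
\item a group $B$ with a finite generating set $S_B$, and an element of infinite order in $S_B$, which we also call $u$.
\end{itemize}
Let $L$ be the free group with basis $\{a_j\}_{j\in\Z}$. Write $a=a_0$, and let $\sigma$ be the automorphism $a_j\mapsto a_{j+1}$. Let $\langle z\rangle$ be infinite cyclic. For $\e\in\{0,1\}$ put
\begin{equation}\label{E:P}
P_\e=L\rtimes(H\times\langle z\rangle),\qquad\text{where }(hz^k)\,l\,(hz^k)^{-1}=\sigma^{\chi(h)+\e k}(l).
\end{equation}
Identifying the two elements called $u$, we form the amalgam
\begin{equation}\label{E:G}
G_\e=P_\e*_UB,\qquad U=\langle u\rangle .
\end{equation}
It is generated by $S_H\cup S_B\cup\{a,z\}$. We write $d_\e$ and $|\cdot|_\e$ for the word metric and word length, and we set
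\[
\rho(r)=\max\{|u^k|_B:\ |k|\leq r\}.
\]

\begin{theorem}\label{T:equiv}
There is a bijection $\Theta\colon G_0\to G_1$ such that for all $x,y\in G_0$,
\begin{align}
d_1(\Theta x,\Theta y)&\leq5\,d_0(x,y)+2\rho(|x|_0),\label{E:up}\\
d_0(x,y)&\leq5\,d_1(\Theta x,\Theta y)+2\rho(|\Theta x|_1).\label{E:down}
\end{align}
In particular, if $\rho=O(v)$ for a gauge $v$, then $G_0$ and $G_1$ are $O(v)$-SBE.
\end{theorem}

\subsection{Finiteness properties and dimensions}

\

We write $\cd$ for the cohomological dimension and $\asdim$ for the asymptotic dimension.

\begin{theorem}\label{T:finite}
For every $n\geq2$ there are $O(\log r)$-SBE groups $G_0$ and $G_1$ such that:
\begin{enumerate}
\item $G_1$ has a finite classifying space, and $\cd G_1=\asdim G_1=n$;
\item $G_0$ is of type $\mathrm{F}_{n-1}$ but not of type $\mathrm{FP}_n$, and $\cd G_0=\asdim G_0=n+1$.
\end{enumerate}
\end{theorem}

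\subsection{Threshold theorem}

\

The logarithm in Theorem \ref{T:main} cannot be improved, even if $G_0$ is replaced by another group. There are similar examples with polynomial errors.

\begin{theorem}\label{T:sharp}
Let $v(r)=\log(r+e)$, or let $v(r)=(1+r)^{1/\alpha}$ with $\alpha=\log_2(2\lambda/\mu)$ for integers $\lambda>\mu\geq1$. There is a finitely presented group $G$ such that:
\begin{enumerate}
\item $G$ is $O(v)$-SBE to a finitely generated group which is not finitely presented;
\item every finitely generated group which is $o(v)$-SBE to $G$ is finitely presented;
\item the filling radius of $G$ is $O(2^n)$ in the first case and $O(n^\alpha)$ in the second.
\end{enumerate}
In the first case $G$ is the group $G_1$ of Theorem $\ref{T:main}$.
\end{theorem}

The exponents $\alpha$ are dense in $(1,\infty)$. Hence Cornulier's theorem is optimal on the scale of powers.

\begin{corollary}
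For every $\delta>0$, some finitely presented group with $D(n)=O(n^{1+\delta})$ is SBE to a finitely generated group which is not finitely presented.
\end{corollary}

\bigskip

Let us compare this with earlier work. In \cite[Section 6]{LLWX}, two spaces are cut into pieces indexed by the same rooted tree, and the map is defined one generation at a time. The generations are made so coarse that the loss, which occurs once per generation, has lower order in total. Our construction has a similar shape, though no theorem of \cite{LLWX} is needed. Our pieces are the cosets of the two factors in (\ref{E:G}). The loss of size $\rho$ is paid at most once per piece, however many generators are read in it, and the map is restarted where each new piece is attached.

The matching of a single piece is modelled on Cornulier's treatment of Lie groups \cite{Cor11}, where a unipotent part of an action is discarded at logarithmic cost. Extending quasi-isometries over a Bass--Serre tree is standard; see for instance \cite{PW}. Infinite presentation enters through the groups of Stallings and Bieri \cite{Stallings,Bieri}, and the exponents $\alpha$ come from the snowflake groups of Brady and Bridson \cite{BB}. As far as we know, Cornulier's theorem was the strongest previous result on the first question. The second part of his Question 1.20, on one-relator groups, is not settled here.

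Section 2 compares the metrics on a single piece, and Section 3 assembles the pieces to prove Theorem \ref{T:equiv}. Theorems \ref{T:main} and \ref{T:finite} are deduced in Section 4. Section 5 treats the filling radius and proves Theorem \ref{T:sharp}.

\section{Geometry of a single piece}

Each element of $P_\e$ has a unique expression $lhz^k$ with $l\in L$, $h\in H$ and $k\in\Z$. We call $(l,h,k)$ its \emph{coordinates}. The subgroup $K=L\rtimes H$ does not depend on $\e$, and conjugation by $u$ acts on $L$ as $\sigma$.

\subsection{Retractions}

\

By (\ref{E:P}), the formulas
\[
\pi_H(lhz^k)=h,\qquad \pi_L(lhz^k)=l\,u^{\chi(h)+\e k}
\]
define endomorphisms of $P_\e$. They fix $u$, so they extend to endomorphisms of $G_\e$ which are the identity on $B$. Each sends every generator either to $1$ or to a generator other than $z$. Hence neither increases word length. There is also a homomorphism
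\[
\zeta\colon G_\e\to\Z,\qquad \zeta(lhz^k)=k,\quad \zeta(B)=\{0\},
\]
and it satisfies $|\zeta(g)|\leq|g|_\e$.

\begin{lemma}\label{L:same}
If $g\in L\cup H\cup B$, then $|g|_0=|g|_1$. If $g\in B$, this common value is $|g|_B$.
\end{lemma}

\begin{proof}
The element $g$ is fixed by $\pi_L$ or by $\pi_H$. Applying that map to a geodesic word, we find a geodesic word for $g$ in $G_\e$ without the letter $z$. By the normal form theorem for amalgams \cite[Chapter IV, Section 2]{LS}, the group $K*_UB$ embeds in both $G_0$ and $G_1$. So the same word represents $g$ in $G_{1-\e}$, and $|g|_{1-\e}\leq|g|_\e$. This holds for both values of $\e$.

The map $\pi_L\circ\pi_H$ retracts $G_\e$ onto $B$ and sends the generators into $S_B\cup\{1\}$. This gives the second assertion.
\end{proof}

For the elements in Lemma \ref{L:same} we simply write $|g|$.

\begin{lemma}\label{L:length}
For $p=lhz^k\in P_\e$, let $N(p)=|l|+|h|+|k|$. Then
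\[
|p|_\e\leq N(p)\leq5\,|p|_\e .
\]
\end{lemma}

\begin{proof}
The first inequality is the triangle inequality. Put $n=|p|_\e$. Applying $\zeta$, $\pi_H$, $\pi_L\circ\pi_H$ and $\pi_L$ to $p$, we get in turn
\[
|k|\leq n,\qquad |h|\leq n,\qquad |u^{\chi(h)}|\leq n,\qquad |l\,u^{\chi(h)+\e k}|_\e\leq n .
\]
Therefore $|l|\leq n+|u^{\chi(h)}|+|k|\leq3n$, and $N(p)\leq5n$.
\end{proof}

\subsection{Matching two pieces}

\

Let $\theta\colon P_0\to P_1$ be the bijection which preserves coordinates. It is the identity on $U$. In both groups we have $u^i(lhz^k)u^j=\sigma^i(l)\,(u^ihu^j)\,z^k$, so
\begin{equation}\label{E:equivariant}
\theta(cpc')=c\,\theta(p)\,c'\qquad\text{for all }p\in P_0\text{ and }c,c'\in U.
\end{equation}

\begin{proposition}\label{P:piece}
Let $p,q\in P_0$, and let $k$ be either $\zeta(p)$ or $\zeta(q)$. Then
\[
d_1(\theta p,\theta q)\leq5\,d_0(p,q)+2|u^k|,\qquad d_0(p,q)\leq5\,d_1(\theta p,\theta q)+2|u^k| .
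\]
\end{proposition}

\begin{proof}
By symmetry we may take $k=\zeta(p)$. Let the coordinates of $p$ and $q$ be $(l,h,k)$ and $(l',h',k')$. Computing in $P_\e$, we find
\[
(lhz^k)^{-1}(l'h'z^{k'})=\sigma^{-\chi(h)-\e k}(l^{-1}l')\cdot h^{-1}h'\cdot z^{k'-k}.
\]
Thus $p^{-1}q$ and $\theta(p)^{-1}\theta(q)$ have the same last two coordinates. Their first coordinates differ by $\sigma^{-k}$, that is, by a single conjugation with $u^{-k}$. Using Lemma \ref{L:same}, we obtain
\[
\bigl|N(p^{-1}q)-N(\theta(p)^{-1}\theta(q))\bigr|\leq2|u^k| .
\]
Both inequalities now follow from Lemma \ref{L:length}.
\end{proof}

\section{Proof of the equivalence theorem}

We call $P_\e$ and $B$ the \emph{factors} of $G_\e$. An expression $g=g_1\cdots g_m$, with each $g_i$ in a factor, is \emph{reduced} if $m=1$, or if no two consecutive terms lie in a common factor. In the second case no $g_i$ lies in $U$. The terms are called \emph{syllables}.

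By the normal form theorem, two reduced expressions $g_1\cdots g_m$ and $g_1'\cdots g_{m'}'$ represent the same element exactly when $m=m'$ and
\begin{equation}\label{E:normal}
g_i'=c_{i-1}^{-1}g_ic_i\quad(1\leq i\leq m)\qquad\text{for some }c_i\in U\text{ with }c_0=c_m=1 .
\end{equation}

\begin{lemma}\label{L:split}
Every $g\in G_\e$ has a reduced expression $g_1\cdots g_m$ with $\sum_i|g_i|_\e=|g|_\e$. Moreover, every syllable $p$ of every reduced expression of $g$ satisfies $|\zeta(p)|\leq|g|_\e$.
\end{lemma}

\begin{proof}
A geodesic word gives an expression $g_1\cdots g_m$ with each $g_i$ in a factor and $\sum_i|g_i|_\e=|g|_\e$. Choose such an expression with $m\geq1$ minimal. Suppose that two consecutive terms lie in a common factor, and replace them by their product. The sum of the lengths does not increase, and it cannot fall below $|g|_\e$. This contradicts minimality, so the expression is reduced.

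Its syllables satisfy $|\zeta(g_i)|\leq|g_i|_\e\leq|g|_\e$. Since $\zeta$ vanishes on $U$, (\ref{E:normal}) shows that the numbers $\zeta(g_i)$ are the same for all reduced expressions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equiv}]\

\textbf{Step 1.} We construct $\Theta$.

Extend $\theta$ to $P_0\cup B$ by the identity on $B$. For a reduced expression in $G_0$, define
\[
\Theta(g_1\cdots g_m)=\theta(g_1)\cdots\theta(g_m).
\]
By (\ref{E:equivariant}) and (\ref{E:normal}), this does not depend on the expression chosen. The right-hand side is a reduced expression in $G_1$, and the same rule with $\theta^{-1}$ defines an inverse map. So $\Theta$ is a bijection. Also $\Theta(gc)=\Theta(g)c$ for $c\in U$.

\textbf{Step 2.} We describe $\Theta$ on one piece.

Let $x\in G_0$ and let $A$ be a factor. Choose a reduced expression of $x$, and write $x=wp$ with $p\in A$ as follows:
\begin{itemize}
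\item if $x\in U$, take $w=1$ and $p=x$;
\item if $x\notin U$ and its last syllable lies in $A$, let $p$ be that syllable and let $w$ be the product of the earlier ones;
\item otherwise take $w=x$ and $p=1$.
\end{itemize}
In all cases, either $w=1$ or the last syllable of $w$ lies outside $A$. Hence
\begin{equation}\label{E:restart}
\Theta(wq)=\Theta(w)\,\theta(q)\qquad\text{for all }q\in A .
\end{equation}
Indeed, for $q\in U$ this was noted in Step 1. For $q\notin U$, appending $q$ to $w$ gives a reduced expression.

Now let $g\in A$ and $q=pg$. By (\ref{E:restart}), $d_1(\Theta x,\Theta(xg))=d_1(\theta p,\theta q)$. If $A=B$, this equals $|g|_0$ by Lemma \ref{L:same}. If $A=P_0$, we use Proposition \ref{P:piece}. In both cases
\begin{equation}\label{E:step}
d_1(\Theta x,\Theta(xg))\leq5\,|g|_0+2\min\bigl\{|u^{\zeta(p)}|,\,|u^{\zeta(q)}|\bigr\}.
\end{equation}
The last term vanishes if $p\in U$ or $q\in U$.

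\textbf{Step 3.} We add up the losses along a geodesic.

Given $x,y\in G_0$, use Lemma \ref{L:split} to choose a reduced expression
\[
x^{-1}y=g_1\cdots g_m\qquad\text{with}\qquad\sum\nolimits_i|g_i|_0=d_0(x,y).
\]
Put $x_0=x$ and $x_i=xg_1\cdots g_i$, and let $A_i$ be a factor containing $g_i$. Write $x_{i-1}=w_ip_i$ as in Step 2, with $A=A_i$. Put $q_i=p_ig_i$, so that $x_i=w_iq_i$. Call the index $i$ \emph{costly} if neither $p_i$ nor $q_i$ lies in $U$.

\begin{claim}
At most one index $i$ is costly, and for that index $|\zeta(p_i)|\leq|x|_0$.
\end{claim}

Suppose that $q_j\notin U$ and $j<m$. Then the last syllable of $x_j$ lies in $A_j\setminus U$, hence outside $A_{j+1}$. So $p_{j+1}=1$ and $q_{j+1}=g_{j+1}\notin U$. By induction, no index after $j$ is costly. Thus there is at most one costly index $i$, and $q_j\in U$ for all $j<i$.

For $j<i$ we have $g_j\notin U$, and therefore $p_j\notin U$. So $x_j=w_jq_j$ arises from $x_{j-1}$ by deleting the last syllable and multiplying on the right by an element of $U$. It follows that the syllable $p_i$ of $x_{i-1}$ lies in $UpU$ for some syllable $p$ of $x$. Lemma \ref{L:split} gives $|\zeta(p_i)|=|\zeta(p)|\leq|x|_0$, which proves the claim.

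Apply (\ref{E:step}) to each pair $x_{i-1},x_i$ and sum. By the claim,
\[
d_1(\Theta x,\Theta y)\leq5\sum\nolimits_i|g_i|_0+2\rho(|x|_0),
\]
which is (\ref{E:up}). All the lemmas used are symmetric in $\e=0$ and $\e=1$. So the same argument for $\Theta^{-1}$ proves (\ref{E:down}). If $\rho=O(v)$, then $\Theta$ and $\Theta^{-1}$ satisfy Definition \ref{D:SBE}.
\end{proof}

\section{Finiteness properties and dimensions}

\subsection{The two factors}

\

In $P_0$ the element $z$ is central. In $P_1$ the subgroup $L\rtimes\langle z\rangle$ is the free group $F(a,z)$. The elements $hz^{-\chi(h)}$ form a copy of $H$ which commutes with this subgroup and is a complement to it. Therefore
\begin{equation}\label{E:products}
P_0=K\times\langle z\rangle,\qquad P_1\cong F(a,z)\times H,
\end{equation}
and $K$ is the kernel of $\zeta\colon P_1\to\Z$.

For the rest of the paper we fix $n\geq2$ and take
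\begin{equation}\label{E:H}
H=\prod_{i=1}^{n-1}F(t_i,s_i),\qquad\chi(t_i)=1,\quad\chi(s_i)=0,\quad u=t_1 .
\end{equation}
Then $P_1$ is a product of $n$ free groups of rank two, and $\zeta$ maps each of them onto $\Z$. So $K$ is the Stallings--Bieri group, which is of type $\mathrm{F}_{n-1}$ \cite{Stallings,Bieri}; see also \cite{BeBr}.

\begin{lemma}\label{L:homology}
For every choice of $B$, the group $H_n(G_0;\Z)$ has infinite rank. In particular, $G_0$ is not of type $\mathrm{FP}_n$. If $n=2$, it is not finitely presented.
\end{lemma}

\begin{proof}
A product of $n$ roses with two petals is a classifying space for $P_1$. Its infinite cyclic cover associated with $\zeta$ is a classifying space for $K$, and has no cells of dimension above $n$. Since $\zeta$ vanishes on $a,s_1,\dots,s_{n-1}$, the $n$-torus spanned by these petals has infinitely many disjoint lifts. They are linearly independent $n$-cycles, so $H_n(K;\Z)$ has infinite rank.

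By (\ref{E:products}), $K$ is a retract of $P_0$. Since $H_n(U;\Z)=0$, the Mayer--Vietoris sequence shows that $H_n(P_0;\Z)$ injects into $H_n(G_0;\Z)$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:main} and \ref{T:finite}}

\

In this subsection $B=\langle u,b\mid bub^{-1}=u^2\rangle$. From $u^{2k}=bu^kb^{-1}$ we get $\rho(r)\leq\rho(r/2)+3$. Hence $\rho(r)=O(\log(r+e))$, and Theorem \ref{T:equiv} shows that $G_0$ and $G_1$ are $O(\log r)$-SBE.

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $n=2$, so that $H=F(u,s)$. Eliminating the generators $a_j=u^jau^{-j}$ with $j\neq0$, we obtain
\[
K=\langle a,u,s\mid[u^jau^{-j},s]=1\ \ (j\in\Z)\rangle .
\]
Together with (\ref{E:products}), this gives the stated presentation of $G_0$.

Next put $t=uz^{-1}$. By (\ref{E:products}), $P_1=F(a,z)\times F(t,s)$ has the defining relations $[z,t]=[z,s]=[a,s]=[a,t]=1$. The first of these is equivalent to $[z,u]=1$. Given the first, the last is equivalent to $zaz^{-1}=uau^{-1}$. This gives the stated presentation of $G_1$. Finally, $G_0$ is not finitely presented by Lemma \ref{L:homology}.
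\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
The group $B$ has a finite $2$-dimensional classifying space. We obtain a classifying space for $G_\e$ by joining it to one for $P_\e$ with a cylinder.

For $\e=1$ this space can be taken finite and $n$-dimensional. For $\e=0$ it can be taken $(n+1)$-dimensional. It can also be taken with finite $(n-1)$-skeleton, because $K\times\Z$ is of type $\mathrm{F}_{n-1}$. By Lemma \ref{L:homology}, $G_0$ is not of type $\mathrm{FP}_n$.

Asymptotic dimension is monotone under passing to subgroups and subadditive under direct products. Also, free groups have asymptotic dimension one, and $\asdim B\leq2$; see \cite{BD}. So $\asdim P_1\leq n$ and $\asdim P_0\leq n+1$. Dranishnikov's inequality for amalgams \cite{Dra} gives
\[
\asdim G_\e\leq\max\{\asdim P_\e,\ \asdim B,\ \asdim U+1\}.
\]
Thus both dimensions are at most $n$ for $G_1$, and at most $n+1$ for $G_0$.

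These bounds are attained. The elements $a,s_1,\dots,s_{n-1}$ generate $\Z^n$ in $G_1$, and together with $z$ they generate $\Z^{n+1}$ in $G_0$.
\end{proof}

\section{The threshold for finite presentability}

In this section $H=F(u,s)$, and the letter $n$ denotes the length of a loop.

\subsection{Small errors preserve finite presentability}

\

The following is a quantitative version of the finite presentability assertion in \cite[Theorem 1.18]{Cor19}.

\begin{proposition}\label{P:invariant}
Let $G$ be finitely presented with filling radius $D$, and let $v$ be a gauge with $v(D(n))=O(n)$. Then every finitely generated group $G'$ which is $o(v)$-SBE to $G$ is finitely presented.
\end{proposition}

\begin{proof}
Let $\phi,\psi,C$ be as in Definition \ref{D:SBE}, for a gauge $v'=o(v)$. After enlarging $C$, we may assume $\phi(1)=1$. Put
\[
R=\max\{D(\lceil4Cn\rceil),\,4Cn\},\qquad m=\lceil v'(2R)\rceil .
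\]
Then $v(2R)=O(n)$ and $R\to\infty$, so $m=o(n)$. We take $n$ so large that $m\leq n$.

Let $\gamma$ be an edge loop of length $n$ at $1\in G'$. Cut it into at most $2n/m$ arcs of length at most $m$, with successive endpoints $x_i$. By (\ref{E:SBE}), $d(\phi x_{i-1},\phi x_i)\leq2Cm$. Joining these images by geodesic arcs, we get a loop $\gamma'$ at $1\in G$ of length at most $4Cn$. It can be contracted using cells in $B(1,R)$.

Let $\mathcal R$ be the Rips complex of $G'$ whose simplices are the finite sets of diameter at most $C'm$. Here $C'$ is a large constant, depending only on $C$ and on the presentation of $G$. For $y,y'\in B(1,R)$ we have
\[
d(\psi y,\psi y')\leq Cd(y,y')+Cm .
\]
So $\psi$ sends the vertices of each cell in $B(1,R)$ into one simplex. Hence the loop in $\mathcal R$ through the images of the vertices of $\gamma'$ is null-homotopic.

If $y$ is a vertex on the $i$-th arc of $\gamma'$, then
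\[
d(\psi y,x_i)\leq d(\psi y,\psi\phi x_i)+d(\psi\phi x_i,x_i)\leq(2C^2+2C)m .
\]
So the $i$-th arc of $\gamma$ and the image of the $i$-th arc of $\gamma'$ lie in a common simplex. It follows that $\gamma$ is null-homotopic in $\mathcal R$.

Consequently the label of $\gamma$ follows from the relations of $G'$ of length at most $3C'm$. This number is smaller than $n$ for all large $n$. By induction on $n$, every relation of $G'$ follows from relations of bounded length.
\end{proof}

\subsection{Filling radius of HNN extensions}

\

\begin{lemma}\label{L:HNN}
Let $V$ be a finitely presented LID group, and let
\[
G=\langle V,b_1,\dots,b_m\mid b_ic_ib_i^{-1}=e_i\ \ (1\leq i\leq m)\rangle,
\]
where $c_i,e_i\in V$ have infinite order. Let $\Delta$ be a function on the positive integers such that $\Delta(1)\geq1$ and $\Delta(n)/n$ is non-decreasing. Suppose that
\[
|j|\leq\Delta(|c_i^j|_G)\quad\text{and}\quad|j|\leq\Delta(|e_i^j|_G)\qquad\text{for all }i\text{ and all }j\neq0 .
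\]
Then the filling radius of $G$ is $O(\Delta(n))$.
\end{lemma}

\begin{proof}
Regard $c_i$ and $e_i$ as fixed words in the generators of $V$. Let $\omega$ be a word of length $n$ which represents $1$ in $G$. We remove its stable letters in pairs.

At each stage, the current word is obtained from $\omega$ by replacing disjoint subwords $\omega_\kappa$ with powers of the $c_i$ or $e_i$ which represent the same elements. The exponent replacing $\omega_\kappa$ has absolute value at most $\Delta(|\omega_\kappa|)$, and $\sum_\kappa\Delta(|\omega_\kappa|)\leq\Delta(n)$. So the current word has length $O(\Delta(n))$.

Suppose that a stable letter remains. By Britton's lemma \cite[Chapter IV, Section 2]{LS}, there is a subword $b_i\eta b_i^{-1}$ with $\eta=c_i^j$ in $V$, or a subword $b_i^{-1}\eta b_i$ with $\eta=e_i^j$ in $V$. Here $\eta$ is a word in the generators of $V$. The two cases are alike, so consider the first.

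The two end letters are letters of $\omega$. Hence the subword comes from a subword of $\omega$, and $|j|\leq\Delta(n)$. Replace it by $e_i^j$. The new word is again of the kind described above.

This replacement is realized by filling the loop $\eta c_i^{-j}$ in a copy of the Cayley complex of $V$, and then crossing a strip of $|j|$ cells. The loop has length $O(\Delta(n))$ and $V$ is LID. So all the cells used lie within $O(\Delta(n))$ of the origin.

When no stable letter remains, we have a loop of length $O(\Delta(n))$ in $V$. We fill it in the same way.
\end{proof}

\subsection{Snowflake groups}

\

For integers $\lambda>\mu\geq1$, Brady and Bridson \cite{BB} studied the group
\begin{equation}\label{E:snow}
B=\langle u,y,b_1,b_2\mid[u,y]=1,\ \ b_1cb_1^{-1}=e_1,\ \ b_2cb_2^{-1}=e_2\rangle,
\end{equation}
where $c=u^\mu$, $e_1=u^\lambda y$ and $e_2=u^\lambda y^{-1}$. Put $\alpha=\log_2(2\lambda/\mu)$. The next estimate is theirs, and we include a short proof.

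\begin{lemma}\label{L:snow}
We have $\rho(r)=O((1+r)^{1/\alpha})$. Moreover, there is a constant $C$ such that $|j|\leq C|g^j|_B^{\,\alpha}$ for all $g\in\{c,e_1,e_2\}$ and $j\in\Z$.
\end{lemma}

\begin{proof}
We have $u^{2\lambda j}=e_1^je_2^j=b_1u^{\mu j}b_1^{-1}b_2u^{\mu j}b_2^{-1}$. Hence
\[
\rho(r)\leq2\rho(2^{-\alpha}r)+2\lambda+4,
\]
and iteration gives the first assertion.

Let $T=\langle u,y\rangle\cong\Z^2$. Using $e_1,e_2$ as a basis of $T\otimes\mathbb{R}$, define
\[
\nu(m_1e_1+m_2e_2)=|m_1|^{1/\alpha}+|m_2|^{1/\alpha}.
\]
This function is subadditive, since $\alpha>1$. As $c=2^{-\alpha}(e_1+e_2)$ in additive notation, we get
\[
\nu(c^j)=\nu(e_1^j)=\nu(e_2^j)=|j|^{1/\alpha}.
\]

View a word of length $n$ as a sequence of stable letters and elements of $T$. Its \emph{weight} is the sum of $\nu$ over the terms in $T$, which is $O(n)$. Multiplying two adjacent terms in $T$ does not increase the weight. Replacing $b_ic^jb_i^{-1}$ by $e_i^j$, or $b_i^{-1}e_i^jb_i$ by $c^j$, does not change it. If the word represents an element $x\in T$, then by Britton's lemma these moves reduce it to the single term $x$. So $\nu(x)=O(|x|_B)$, which gives the second assertion.
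\end{proof}

\subsection{Proof of the threshold theorem}

\

\begin{proof}[Proof of Theorem \ref{T:sharp}]
In the logarithmic case, take $B=\langle u,b\mid bub^{-1}=u^2\rangle$. In the polynomial case, take $B$ as in (\ref{E:snow}). Let $G=G_1$, which is finitely presented by (\ref{E:products}). In both cases $\rho=O(v)$, so (1) follows from Theorem \ref{T:equiv} and Lemma \ref{L:homology}.

We next prove (3). The group $P_1$ is a product of two free groups. A loop of length $n$ in the corresponding product of trees lies in a product of two subtrees of radius at most $n$, and that product is contractible. So $P_1$ is LID. Recall also from Lemma \ref{L:same} that elements of $B$ have the same length in $B$ and in $G$.

In the logarithmic case, $G$ is the HNN extension of $P_1$ with relation $bub^{-1}=u^2$. Let $B$ act on the real line, with $u$ acting as $x\mapsto x+1$ and $b$ as $x\mapsto2x$. A word of length $n$ moves $0$ by at most $2^n$, so $|j|\leq2^{|u^j|}$. Lemma \ref{L:HNN} with $\Delta(n)=2^n$ gives $D(n)=O(2^n)$.

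In the polynomial case, let $V=\langle P_1,y\mid yuy^{-1}=u\rangle$. The homomorphism $\chi$ extends to $V$ by sending $a,z,y$ to $0$. Therefore $|j|\leq|u^j|_V$, and Lemma \ref{L:HNN} with $\Delta(n)=n$ shows that $V$ is LID. The group $G$ is the HNN extension of $V$ with the last two relations of (\ref{E:snow}). By Lemma \ref{L:snow}, we can apply Lemma \ref{L:HNN} again with $\Delta(n)=Cn^\alpha$. This gives $D(n)=O(n^\alpha)$.

In both cases $v(D(n))=O(n)$, so (2) follows from Proposition \ref{P:invariant}.
\end{proof}

\end{document}
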